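\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\title{Learning EFT likelihoods at a simulation cost\\ linear in the number of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matrix elements reduce the number of simulated events needed to learn an LHC
likelihood, but the evidence for this has been empirical. We determine the cost
for an effective field theory with $n$ Wilson coefficients. We construct
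estimators of the likelihood and the likelihood ratio that are accurate
simultaneously for all parameter values, for any shower and detector simulation.
Given a class of $M$ candidate functions, their squared Hellinger error from $N$
events is at most a constant times the approximation error plus
$\Lambda\log(Mn)/N$, where $\Lambda\le n+1$ is a parton-level integral. The term
$\Lambda\log M/N$ cannot be improved for any process if the events are generated
in advance. For $K$ bins and accuracy $\epsilon$, about
$\Lambda(K+\log n)/\epsilon^2$ events suffice. Without matrix-element weights,
every method needs order $n^2\max(K,n)/\epsilon^2$ events in the worst case, and
order $n^2K/\epsilon^4$ if its parameter points are fixed in advance.
\end{abstract}

\section{LHC measurements as a simulation budget problem}

Fits of the Standard Model effective field theory (EFT) now involve up to several
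hundred Wilson coefficients~\cite{smolkovic}. The distribution of an observed
event $x$ depends on these coefficients $\theta\in\mathbb{R}^n$ through
\begin{equation}
  p_\theta(x)=\int\!\diff z\; p(x|z)\,p(z|\theta)\,.
  \label{eq:latent}
\end{equation}
The density $p(z|\theta)$ of the parton-level configuration $z$ follows from the
matrix element. The response $p(x|z)$ describes shower, hadronization, and
detector, with ``rejected'' as one possible outcome. It does not depend on
$\theta$, and we can only sample from it. These samples are expensive, so we
measure the cost of an analysis by their number $N$ and treat parton-level
calculations as free.

Brehmer et al.~\cite{source} describe techniques that learn $p_\theta(x)$ from
simulated events labelled with matrix-element information. They show convergence
in the limit of unlimited training data and report large savings in an example.
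For the scaling with $n$ they give estimates, ranging from $n^2$ or $n^4$
simulator runs with morphing to an exponential in the worst case. We replace
these statements with finite-sample guarantees and matching lower bounds.

A single trained model $\hat p$ is used for every point of a parameter scan. We
therefore judge it by its worst Hellinger error,
\begin{equation}
  D^2(p,\hat p)=\sup_\theta H^2(p_\theta,\hat p_\theta)\,,\qquad
  H^2(p,p')=\int\!\diff x\,\bigl(\sqrt{p}-\sqrt{p'}\bigr)^2\,.
  \label{eq:loss}
\end{equation}
This quantity controls the final measurement. Consider a Poisson number of events
with mean $\nu(\theta)$. The laws of the whole data set under $p_\theta$ and under
a normalized $\hat p_\theta$ have Hellinger affinity $e^{-\nu H^2/2}$, so their
total variation distance is at most $\sqrt{\nu}H$. If $D\le\epsilon$, the size and
power of any test, and the coverage of any confidence region, computed from
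$\hat p$ are thus correct to within $\epsilon\sqrt{\nu(\theta)}$ at every $\theta$.

\section{Established methods}

Three lines of earlier work bear on the cost of reaching $D\le\epsilon$.

\subsection{Morphing and black-box learning}

If the amplitude is linear in $\theta$, cross sections are quadratic in it and can
be interpolated from $(n+1)(n+2)/2$ benchmark samples~\cite{guide}. Classifiers
trained on simulated pairs $(\theta,x)$ estimate the likelihood ratio without
binning~\cite{carl}. The quadratic structure can be built into them~\cite{ml4eft},
together with its positivity~\cite{quadratic}. We call a method \emph{black-box}
if it sees only the pairs $(\theta,x)$. Such methods work with any simulator, but
each event carries information about one parameter point only.

\subsection{Learning from the joint likelihood ratio}

Once $z$ is recorded, an event can be reweighted to any $\theta$. Losses such as
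\textsc{Rolr}, \textsc{Alice}, and \textsc{Scandal} use this information as a
training label~\cite{guide,gold,alice}. Later work combines it with boosted
trees~\cite{bit}, with quadratic classifiers~\cite{reweighting}, and with
morphing-aware networks~\cite{tools}. Recent developments include adaptive
weighting of the loss terms~\cite{shen} and models of the response at fixed latent
state~\cite{tisbi}.

The gains are demonstrated numerically. The quadratic models contain of order
$n^2$ unknown functions, and the reference sample and training points are
choices left to the user. We know of no finite-sample bound on
Eq.~\eqref{eq:loss} for these methods, and of no proof that black-box methods
cannot do as well.

\subsection{Guarantees from other fields}

The closest rigorous results concern quantum measurement tomography, where outcome
probabilities are also quadratic forms. Zambrano et al.~\cite{zambrano} show that
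order $(d^3+d^2K)/\epsilon^2$ probes suffice to learn a $K$-outcome measurement in
dimension $d$ in worst-case total variation. They also show that this many are
necessary if the probes are not adaptive. That setting is the analogue of a
black-box simulator with $d=n+1$.

Agarwal and Zhang~\cite{mro} learn one predictor for a family of reweighted
distributions by minimizing the worst regret, and bound its error with a union
bound over the family. The $\rho$-estimators of Baraud, Birg\'e, and
Sart~\cite{rho1,rho2} give Hellinger bounds for a single density without
assumptions on the truth. We borrow the form of our training objective from these
two sources. A union bound over a net of parameter points would, however, cost a
further factor of $n$ in one term and lead back to $n^2$ events.

\section{New inference techniques with uniform guarantees}

We first choose a reference sample with bounded weights, and then show that its
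fluctuations can be controlled at all $\theta$ at once. Three estimators follow
from this setup.

\subsection{One reference sample for all parameter points}
\label{sec:reference}

Let the amplitude be a combination of $d$ fixed amplitudes with real coefficients
$\vartheta(\theta)$. Our main case is $\vartheta=(1,\theta)$ with $d=n+1$.
Squaring, summing over helicities and colours, and including parton densities
gives
\begin{equation}
  \frac{\diff\sigma}{\diff z}=\vartheta^\T W(z)\,\vartheta\,,\qquad W(z)\succeq0\,,
\end{equation}
where $\succeq$ is the positive semidefinite order. After removing redundant
amplitudes, $\Sigma=\int\diff z\,W(z)$ is invertible. With
$A(z)=\Sigma^{-1/2}W(z)\Sigma^{-1/2}$ and the unit vector
$u=\Sigma^{1/2}\vartheta/\|\Sigma^{1/2}\vartheta\|$ we have
\begin{equation}
  p(z|\theta)=u^\T A(z)\,u\,,\qquad A(z)\succeq0\,,\qquad\int\!\diff z\,A(z)=\one\,.
  \label{eq:povm}
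\end{equation}
We use nothing else about the theory. We draw independent events $(z_i,x_i)$ from
$q(z)p(x|z)$, where
\begin{equation}
  q(z)=\frac{\lmax(A(z))}{\Lambda}\,,\qquad
  \Lambda=\int\!\diff z\;\lmax(A(z))\le\int\!\diff z\,\tr A(z)=d\,.
  \label{eq:Lambda}
\end{equation}
Each event carries the matrix $R(z)=A(z)/q(z)$. The joint likelihood ratio is
\begin{equation}
  r(z|\theta)=u^\T R(z)\,u\,,\qquad 0\preceq R(z)\preceq\Lambda\one\,.
\end{equation}
We write $q(x)$ for the detector-level density of this sample.

In the main case the vectors $\pm u(\theta)$ are dense in the unit sphere, so $q$
is the normalized envelope of the $p(z|\theta)$. Its normalization $\Lambda$ is
known as the Shtarkov sum~\cite{shtarkov}, and sampling from such an envelope is
known as sensitivity sampling~\cite{langberg}. A simpler choice is $q=\tr A/d$, an
equal mixture of $d$ ordinary runs whose vectors $u$ are orthonormal. All upper
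bounds hold for this choice with $d$ in place of $\Lambda$.

Other theories also fit Eq.~\eqref{eq:povm}. With operators in both production and
decay, $\vartheta$ contains the monomials of degree at most two and
$d\le(n+1)(n+2)/2$. An arbitrary model on a grid $\theta_1,\dots,\theta_d$ is
covered by $A=\mathrm{diag}(p(z|\theta_j))$ and $u(\theta_j)=e_j$.

\subsection{Controlling all parameter points at once}

An unweighted Poisson sample obeys a simple Chernoff bound. The reweighted sample
obeys the same bound with effective size $N/\Lambda$, and uniformity in $\theta$
costs only $\log d$.

\begin{lemma}
\label{lem:uniform}
Let $f(x)$ be bounded. With probability at least $1-\delta$, for all $\theta$,
\begin{equation}
  \frac1N\sum_{i=1}^N r(z_i|\theta)f(x_i)\le
  \int\!\diff x\;p_\theta\,(e^{f}-1)+\frac{\Lambda}{N}\log\frac d\delta\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y_i=f(x_i)R(z_i)/\Lambda$. The eigenvalues $s$ of $R/\Lambda$ lie in $[0,1]$,
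where $e^{sf}\le1+s(e^f-1)$ by convexity. Hence
\[
  \log\E\,e^{Y_i}\preceq\E\,e^{Y_i}-\one\preceq
  C:=\Lambda^{-1}\E\bigl[(e^{f(x)}-1)R(z)\bigr]\,.
\]
For a fixed symmetric $X$ and a random symmetric $Y$, Tropp's corollary of Lieb's
theorem states that $\E\tr e^{X+Y}\le\tr e^{X+\log\E e^Y}$
\cite[Corollary~3.3]{tropp}. We apply it to one event at a time and use that
$\tr\exp$ is monotone, which gives $\E\tr\exp(\sum_iY_i-NC)\le\tr\one=d$. By
Markov's inequality, $\lmax(\sum_iY_i-NC)\le\log(d/\delta)$ with probability at
least $1-\delta$. Now evaluate the quadratic form at $u(\theta)$, and note that
$u^\T Cu=\Lambda^{-1}\int p_\theta(e^f-1)$.
\end{proof}

Below we always have $|f|\le1$, so that $e^f-1\le f+f^2$.

\subsection{Learning the likelihood or the likelihood ratio}

Let $\cG$ be a set of $M$ functions of $x$, fixed before the simulation. For a
network with $n_w$ weights of $b$ bits each, $M\le2^{bn_w}$. To learn the
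likelihood, we take the $g\in\cG$ to be probability densities and write $p_g=g$.
To learn the ratio $p_\theta(x)/q(x)$, which never exceeds $\Lambda$, we take
$0\le g\le\Lambda$ and write $p_g=gq$. We do not need to evaluate $q(x)$.

Two candidates are compared through the reweighted test statistic
\begin{equation}
  T_\theta(g,g')=\frac1N\sum_{i=1}^N\Bigl[r(z_i|\theta)\,\psi(x_i)
  +\tfrac14(g-g')(x_i)\Bigr]\,,\qquad
  \psi=\frac{\sqrt{g'}-\sqrt g}{\sqrt{g'}+\sqrt g}\,,
  \label{eq:T}
\end{equation}
with $0/0=0$. The second term is included only for ratios. The function $\psi$ is
the bounded substitute for the log likelihood ratio used in Ref.~\cite{rho2}. The
\emph{regret} $\Delta_\theta(g)=\max_{g'\in\cG}T_\theta(g,g')$ says how strongly
the sample prefers another candidate.

A parameterized model $f$ assigns a function $f_\theta\in\cG$ to each $\theta$.
Given any family $\cF$ of such models, we train by minimizing
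\begin{equation}
  L[f]=\sup_\theta\Delta_\theta(f_\theta)\,.
  \label{eq:minimax}
\end{equation}
Here an adversary looks for a parameter point and a competing function that beat
the current model. Our main result bounds the outcome.

\begin{theorem}
\label{thm:main}
Let $\xi=(\Lambda/N)\log[(d+1)M^2/\delta]$. For every response $p(x|z)$, with
probability at least $1-\delta$, all $\theta$ and all $g\in\cG$ satisfy
\begin{equation}
  H^2(p_\theta,p_g)\le19\min_{g'\in\cG}H^2(p_\theta,p_{g'})
  +12\,\Delta_\theta(g)+432\,\xi\,.
  \label{eq:posteriori}
\end{equation}
On the same event, if $\hat f\in\cF$ minimizes $L$ up to $\eta$, then
\begin{equation}
  \sup_\theta H^2(p_\theta,p_{\hat f_\theta})\le
  38\inf_{f\in\cF}\sup_\theta H^2(p_\theta,p_{f_\theta})+12\,\eta+864\,\xi\,.
  \label{eq:oracle}
\end{equation}
\end{theorem}

\begin{proof}
Fix $g,g'$ and write $h=H^2(p_\theta,p_g)$ and $h'=H^2(p_\theta,p_{g'})$. We first
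bound the moments of $\psi$, along the lines of Ref.~\cite{rho2}. At each $x$ let
\[
  a=\sqrt{p_g}\,,\quad b=\sqrt{p_{g'}}\,,\quad c=\sqrt{p_\theta}\,,\quad
  m=\tfrac12(a+b)\,,\quad s=c-a\,,\quad t=c-b\,.
\]
Then $2m\psi=b-a=s-t$ and $2(c-m)=s+t$. Expanding $c=m+(c-m)$ and using
$|\psi|\le1$ gives
\begin{align*}
  c^2\psi&=\tfrac14(b^2-a^2)+\tfrac14(s+t)^2\psi+\tfrac12(s^2-t^2)
  \le\tfrac14(b^2-a^2)+\tfrac32s^2-\tfrac16t^2\,,\\
  c\,|\psi|&\le\tfrac12|s+t|+\tfrac12|s-t|=\max(|s|,|t|)\,,
\end{align*}
where the first line uses $(s+t)^2\le4s^2+\frac43t^2$. We integrate these bounds
and apply Lemma~\ref{lem:uniform} to $\psi/18$. Except with probability
$d\,e^{-N\xi/\Lambda}$, for all $\theta$,
\begin{equation}
  \frac1N\sum_i r(z_i|\theta)\psi(x_i)\le
  \frac14\int(p_{g'}-p_g)+\frac32h-\frac16h'+\frac{h+h'}{18}+18\,\xi\,.
  \label{eq:first}
\end{equation}
For densities the integral vanishes. For ratios, put $w=(g-g')/4$. Then
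$|w|\le\Lambda/4$, and for every $\theta$
\[
  \E\,w^2\le\tfrac14\Lambda\,H^2(p_g,p_{g'})\le\tfrac12\Lambda\,(h+h')\,.
\]
The scalar Chernoff bound for $w/(18\Lambda)$ shows that, except with probability
$e^{-N\xi/\Lambda}$,
\[
  \frac1N\sum_iw(x_i)\le\E\,w+\frac{\E\,w^2}{18\Lambda}+18\,\xi
  \le\frac14\int(p_g-p_{g'})+\frac{h+h'}{36}+18\,\xi\,.
\]
Adding this to Eq.~\eqref{eq:first} cancels the integral. In both cases, a union
bound over the $M^2$ pairs gives, with probability at least $1-\delta$,
\begin{equation}
  12\,T_\theta(g,g')\le19\,H^2(p_\theta,p_g)-H^2(p_\theta,p_{g'})+432\,\xi
  \qquad\text{for all }\theta,g,g'\,.
  \label{eq:pair}
\end{equation}

Let $g^*$ be the best candidate at $\theta$. Since $T_\theta$ is antisymmetric,
$T_\theta(g^*,g)\ge-\Delta_\theta(g)$. Inserting the pair $(g^*,g)$ in
Eq.~\eqref{eq:pair} proves Eq.~\eqref{eq:posteriori}. Maximizing
Eq.~\eqref{eq:pair} over $g'$ shows that
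$12L[f]\le19\sup_\theta H^2(p_\theta,p_{f_\theta})+432\xi$ for every $f\in\cF$.
Together with $\Delta_\theta(\hat f_\theta)\le L[f]+\eta$ and
Eq.~\eqref{eq:posteriori}, this proves Eq.~\eqref{eq:oracle}.
\end{proof}

The theorem needs no smoothness and no lower bound on the densities, which may
vanish through destructive interference. The truth need not be in $\cG$.
Equation~\eqref{eq:posteriori} applies to any model with values in $\cG$, however
it was trained.

The size of $\cF$ does not appear in the bound, so parameters that only encode the
dependence on $\theta$ are statistically free. Consider the mixture
\begin{equation}
  f_\theta(x)=\sum_{j=1}^m(u^\T C_ju)\,\phi_j(x)\,,\qquad
  C_j\succeq0\,,\qquad\sum_jC_j=\one\,,
\end{equation}
where the densities $\phi_j$ share $n_w$ network weights. We round the mixing
fractions to $b$ bits while preserving their sum, which moves $f_\theta$ by at most
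$m2^{-b}$ in $H^2$. Then $\log M=O(b(n_w+m))$, although the $C_j$ have order
$mn^2$ entries.

Nor does $m$ have to grow with $n$. Suppose that phase space splits into $m$ cells,
with $H(p(\cdot|z),\phi_j)\le\epsilon$ for all $z$ in cell $j$. This is a property
of the detector alone. Taking $C_j$ to be the integral of $A$ over cell $j$ gives
$H(p_\theta,f_\theta)\le\epsilon$ for all $\theta$ before rounding, by joint
convexity of $H^2$. For a given phase space and detector, the required $N$ is then
linear in $n$, up to the additive $\log d$ in $\xi$.

\subsection{Learning binned templates}

If $x$ takes $K$ values, no optimization is needed. We store one matrix per bin
and define
\begin{equation}
  \tilde p_\theta(x)=u^\T\Bigl[\frac1N\sum_{i:\,x_i=x}R(z_i)\Bigr]u\,,\qquad
  \hat p_\theta=\frac{\tilde p_\theta}{\sum_x\tilde p_\theta(x)}\,,
\end{equation}
with $\hat p_\theta$ arbitrary if $\tilde p_\theta=0$. This is the usual reweighted
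histogram, applied to the reference of Eq.~\eqref{eq:Lambda}.

\begin{theorem}
\label{thm:bins}
Let $0<\epsilon\le1$ and $J=\lceil\log_2(12/\epsilon)\rceil$. If
\begin{equation}
  N\ge\frac{64\,\Lambda}{\epsilon^2}\Bigl[K\log(2J+1)+\log d+\log\frac1\delta\Bigr]\,,
\end{equation}
then $D(p,\hat p)\le\epsilon$ with probability at least $1-\delta$. With
$\log(1/\delta)$ replaced by $1$, we have $\E D^2\le\epsilon^2$.
\end{theorem}

\begin{proof}
Let $V=\{0,\pm2^{-1},\dots,\pm2^{-J}\}$ and apply Lemma~\ref{lem:uniform} to all
$(2J+1)^K$ functions with values in $V$. With probability at least $1-\delta$, for
all $\theta$,
\[
  \sum_x\max_{v\in V}\bigl[v(\tilde p_\theta-p_\theta)-v^2p_\theta\bigr](x)
  \le\zeta:=\frac\Lambda N\Bigl[K\log(2J+1)+\log\frac d\delta\Bigr]\,.
\]
Each maximum is nonnegative. In a bin with $p+\tilde p>0$, put $y=|\tilde p-p|$
and $t=y/[2(p+\tilde p)]\le1/2$. Then
\[
  (\sqrt{\tilde p}-\sqrt p)^2\le2ty=4t^2(p+\tilde p)\,.
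\]
If $t\ge2^{-J}$, choose $v\in V$ with $t/2<|v|\le t$ and the sign of $\tilde p-p$.
Since $tp\le y/2$, the maximum in this bin is at least $|v|(y-tp)\ge ty/4$. If
$t<2^{-J}$, then $\tilde p\le3p$ and the bin contributes at most
$16\cdot4^{-J}p$ to $H^2$. Summing over bins gives
$H^2(p_\theta,\tilde p_\theta)\le8\zeta+16\cdot4^{-J}$.

Normalizing at most doubles $H$, because $\sqrt{\hat p_\theta}$ is a unit vector
closest to $\sqrt{\tilde p_\theta}$. Hence $D^2\le32\zeta+\epsilon^2/2$. This
proves the first claim, and integrating over $\delta$ proves the second.
\end{proof}

\subsection{A loss function without an adversary}

The objective in Eq.~\eqref{eq:minimax} is a saddle-point problem. A weaker uniform
guarantee is available from an ordinary loss, with no sampling of $\theta$ during
training. We use the reference $q=\tr A/d$ and label each event with the
unit-trace matrix $\rho(z)=A(z)/\tr A(z)$. A network outputs a symmetric unit-trace
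matrix $G(x)$ with eigenvalues at least $e^{-\beta}$. Its loss and its estimate of
$p_\theta(x)/q(x)$ are
\begin{equation}
  L_{\rm mat}[G]=-\frac1N\sum_i\tr\bigl[\rho(z_i)\log G(x_i)\bigr]\,,\qquad
  \hat r(x|\theta)=d\;u^\T G(x)\,u\,.
\end{equation}
This is the von Neumann cross-entropy, used for matrix learning in
Ref.~\cite{tsuda}. For diagonal $2\times2$ matrices it reduces to the
\textsc{Alice} loss~\cite{alice}. With $\bar\rho(x)=\E[\rho(z)|x]$, the true ratio
is $d\,u^\T\bar\rho(x)u$. The expected loss exceeds its ideal value by
$S[G]=\E\tr[\bar\rho(\log\bar\rho-\log G)]$.

\begin{theorem}
\label{thm:matrix}
Every $G$ satisfies $\sup_\theta H^2(p_\theta,\hat r(\cdot|\theta)\,q)\le d\,S[G]$.
If $\hat G$ minimizes $L_{\rm mat}$ among $M$ networks, then with probability at
least $1-\delta$
\begin{equation}
  S[\hat G]\le3\min_GS[G]+\frac{8(2+\beta)}{N}\log\frac M\delta\,.
\end{equation}
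\end{theorem}

\begin{proof}
Fix $x$. Let $\lambda_a$ and $\mu_b$ be the eigenvalues of $\bar\rho$ and $G$, and
$o_{ab}$ the squared overlaps of their eigenvectors, as in Ref.~\cite{nussbaum}.
Put $t_{ab}=\log(\lambda_a/\mu_b)\le\beta$, with the usual conventions for
$\lambda_a=0$. The integrand of $S$ is
\[
  S(x)=\sum_{a,b}o_{ab}\,(\lambda_at_{ab}-\lambda_a+\mu_b)\,.
\]
Each bracket is at least $(\sqrt{\lambda_a}-\sqrt{\mu_b})^2$, because
$\log y\ge1-1/y$. It is also at least $\lambda_at_{ab}^2/(2+\beta)$, because
$t-1+e^{-t}\ge t^2/(2+\max(t,0))$. In the Frobenius norm these two bounds read
\[
  \|\bar\rho^{1/2}-G^{1/2}\|_F^2\le S(x)\,,\qquad
  \|(\log\bar\rho-\log G)\bar\rho^{1/2}\|_F^2\le(2+\beta)\,S(x)\,.
\]
The first implies $(\|\bar\rho^{1/2}u\|-\|G^{1/2}u\|)^2\le S(x)$. Multiplying by
$d\,q(x)$ and integrating proves the first claim.

Let $G^*$ minimize $S$ in the class, and put $X=\log G^*-\log G$ and
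$Y=\tr[\rho(z)X(x)]$. Then $|Y|\le\beta$ and $\E Y=S[G]-S[G^*]$. By Jensen's
inequality and the second bound,
\[
  \E Y^2\le\E\tr[\bar\rho X^2]\le2(2+\beta)\bigl(S[G]+S[G^*]\bigr)\,.
\]
Take $\lambda=1/[4(2+\beta)]$. The Chernoff bound for $-\lambda Y$ and a union
bound give, with probability at least $1-\delta$ and for all $G$,
\[
  \E Y\le L_{\rm mat}[G]-L_{\rm mat}[G^*]+\lambda\,\E Y^2+\frac{\log(M/\delta)}{\lambda N}\,.
\]
Set $G=\hat G$ and rearrange.
\end{proof}

The price of this simplicity is that $M$ now counts the whole network, including
its order $n^2$ outputs, and that the approximation error is multiplied by $d$.

\section{Limits on any inference technique}

We now ask whether another method could use fewer events. It is enough to consider
$K\ge3$ bins and the main case $d=n+1\ge2$. The \emph{risk} of a method is the
largest value of $\E D^2(p,\hat p)$ over all responses $p(x|z)$. A method is
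\emph{adaptive} if it may choose each simulation after seeing the earlier outcomes.

\begin{theorem}
\label{thm:lower}
Let $c_0=2^{-11}$.
\begin{enumerate}
\item[(a)] For every process $A$ there is an $N_0=N_0(A,K)$ with the following
property. Any method that chooses $z_1,\dots,z_N$ in advance, with $N\ge N_0$, has
risk at least $c_0\Lambda K/N$.
\item[(b)] There is a process for which any method that chooses the $z_i$
adaptively has risk at least $c_0dK/N$ when $N\ge Kd$.
\item[(c)] There is a process for which any adaptive black-box method has risk at
least $c_0n^2\max(K,n)/N$ when $N\ge Kd^4$, even if it knows the matrix element.
\item[(d)] Let $d\ge4$ and $N\ge Kd^2$. For any black-box method that chooses
$\theta_1,\dots,\theta_N$ in advance, knowing $\Sigma$ but not $A$, there is a
process with $\Lambda=2$ on which its risk is at least $c_0d\sqrt{K/N}$.
\end{enumerate}
\end{theorem}

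\subsection{Hiding bits in the detector}

All four proofs use Assouad's method~\cite{tsybakov}. We index responses by
$\omega\in\{\pm1\}^B$, write $p^\omega$ for the resulting likelihoods, and let
$P_\omega$ be the law of everything the method sees. Let $\omega^{(j)}$ be $\omega$
with bit $j$ flipped, and $h$ the Hamming distance. Suppose that for all
$\omega,\omega'$
\begin{equation}
  \sum_{j=1}^B\KL(P_\omega\|P_{\omega^{(j)}})\le\frac B2\,,\qquad
  D^2(p^\omega,p^{\omega'})\ge\Gamma\,h(\omega,\omega')\,.
  \label{eq:assouad}
\end{equation}
Then the risk is at least $\Gamma B/16$. Indeed, by Pinsker's and Jensen's
inequalities the mean total variation distance between neighbours is at most $1/2$.
For uniform $\omega$, any guess $\hat\omega$ therefore gets at least $B/4$ bits
wrong on average. If $p^{\hat\omega}$ is the hypothesis closest to $\hat p$, then
$D(p^{\hat\omega},p^\omega)\le2D(\hat p,p^\omega)$, and the claim follows.

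We group the bins into $k=\lfloor(K-1)/2\rfloor\ge K/4$ pairs $(l,\pm)$ and a
rejection bin, leaving at most one bin empty. Each bit affects the asymmetry of one
pair. Changing the probabilities of a pair from $s(1\pm\alpha)/2$ to
$s(1\pm\alpha')/2$, with $|\alpha|,|\alpha'|\le1/2$, contributes
\begin{equation}
  \text{at least }\tfrac14s(\alpha-\alpha')^2\text{ to }H^2\,,\qquad
  \text{at most }2s(\alpha-\alpha')^2\text{ to }\KL\,.
  \label{eq:pairs}
\end{equation}
These follow from $(\sqrt y-\sqrt{y'})^2\ge(y-y')^2/[2(y+y')]$ and
$\KL\le\chi^2$. By the chain rule, the divergence between two runs is the expected
sum of the single-event divergences, also for adaptive methods. By continuity, we
may bound $D(p^\omega,p^{\omega'})$ from below using any unit vector $u$. The
explicit processes below have $\Sigma=\one$.

\subsection{With matrix-element weights}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
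Choose finitely many unit vectors $v_j$ such that every unit vector has squared
overlap at least $1/2$ with one of them. Then
$\max_jv_j^\T A(z)v_j\ge\lmax(A(z))/2$. Partition phase space into regions $Z_j$
according to the maximizing $j$. The numbers $\pi_j=\lmax(\int_{Z_j}A)$ satisfy
$\sum_j\pi_j\ge\Lambda/2$. Let $\pi_0$ be the smallest nonzero one and put
$N_0=\Lambda K/\pi_0$.

Let $\bar q$ be the average distribution of the $z_i$. Since its total mass is one,
some region with $\pi_j>0$ has $\bar q(Z_j)\le2\pi_j/\Lambda$. Put
$t=\Lambda k/(8N)\le\pi_j$. The detector accepts only events in $Z_j$, each with
probability $t/\pi_j$. It sends an accepted event to $(l,\pm)$ with probability
$(1\pm\omega_l/2)/(2k)$, so $B=k$. By Eq.~\eqref{eq:pairs}, the divergences sum to
at most $2N\bar q(Z_j)\,t/\pi_j\le k/2$. At the top eigenvector of $\int_{Z_j}A$
the accepted fraction is $t$, so $\Gamma=t/(4k)$. The risk is at least
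$t/64\ge c_0\Lambda K/N$.
\end{proof}

This also shows that the rate in Theorem~\ref{thm:main} is sharp. Every
$p^\omega_\theta$ above is specified by $\omega$ and an accepted fraction in
$[0,t]$. A grid of $m$ fractions gives a class of $M=2^km$ densities with
approximation error at most $2t/m$ in $H^2$. For a large constant $m$, this is an
arbitrarily small part of the lower bound $t/64$. Once $k\ge\log m$, the remainder
is of order $\Lambda\log M/N$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Take $z\in\{1,\dots,d\}$ and $A(z)=e_ze_z^\T$. The detector sends $z$ to $(l,\pm)$
with probability $(1\pm\eta\,\omega_{zl})/(2k)$, where $\eta^2=dk/(16N)\le1/4$.
There are $B=dk$ bits. Whichever $z$ is chosen, one event contributes at most
$8\eta^2$ to the sum of divergences, so the total is at most $B/2$. Averaging $H^2$
over $u=e_1,\dots,e_d$ gives $\Gamma=\eta^2/(dk)$. The risk is at least
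$\eta^2/16\ge c_0dK/N$.
\end{proof}

\subsection{Without matrix-element weights}

A black-box event dilutes the information about each interference term. The
resulting bound has the same order as the non-adaptive one of
Ref.~\cite{zambrano}. Here it holds for adaptive methods, and for a single known
process.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Let $z=(a,b,\tau)$ with $1\le a<b\le d$ and $\tau=\pm1$, and take
\[
  A(z)=\frac{(e_a+\tau e_b)(e_a+\tau e_b)^\T}{2n}\,.
\]
These matrices sum to $\one$. The detector sends $z$ to $(l,\pm)$ with probability
$(1\pm n\kappa\,\tau\omega_{lab})/(2k)$. There are $B=kdn/2$ bits. We set
$\kappa^2=B/(32N)$, and $N\ge Kd^4$ ensures $n\kappa\le1/2$.

Let $\Omega_l$ be the symmetric matrix with zero diagonal and entries
$\omega_{lab}$. At the parameter point $u$, pair $l$ has mass $1/k$ and asymmetry
$\kappa\,u^\T\Omega_lu$, of modulus at most $n\kappa$. Flipping bit $(l,a,b)$
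changes this asymmetry by $4\kappa|u_au_b|$. For every $u$, one event therefore
contributes at most $32\kappa^2\sum_{a<b}u_a^2u_b^2\le16\kappa^2$ to the sum of
divergences. The total is at most $B/2$.

Now let $\omega$ and $\omega'$ differ in $h_l$ bits of pair $l$, with
$h=\sum_lh_l$. Put $X_l=\Omega_l-\Omega_l'$, so that $\|X_l\|_F^2=8h_l$. At any $u$,
\[
  H^2\ge\frac{\kappa^2}{4k}\sum_l(u^\T X_lu)^2\,.
\]
If $u$ has independent uniform entries $\pm d^{-1/2}$, then
$\E(u^\T X_lu)^2=16h_l/d^2$, which gives $D^2\ge4\kappa^2h/(kd^2)$. Alternatively,
some $l$ has $h_l\ge h/k$, and this $X_l$ has an eigenvalue whose square is at
least $8h/(kd)$. Its eigenvector gives $D^2\ge2\kappa^2h/(k^2d)$. We may thus take
$\Gamma=2\kappa^2\max(2k,d)/(kd)^2$, and the risk is at least
\[
  \frac{\Gamma B}{16}=\frac{n^2\max(2k,d)}{1024\,N}\ge\frac{c_0n^2\max(K,n)}{N}\,.
  \qedhere
\]
\end{proof}

If the parameter points are fixed in advance, even the rate in $N$ is worse. A
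large amplitude can cancel in a direction that none of the chosen points resolves,
and the error in that direction is then set by a small contribution that was
masked everywhere else. A similar effect limits non-adaptive quantum state
tomography in infidelity~\cite{adaptivity}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(d)]
For a unit vector $v$, take $A(1)=\one-vv^\T$ and $A(2)=vv^\T$, so that
$\Lambda=2$. The detector spreads events with $z=1$ uniformly over the $2k$ paired
bins. It sends $z=2$ to $(l,\pm)$ with probability $\gamma(1\pm\omega_l/2)/(2k)$
and otherwise rejects it. Here $B=k$ and $\gamma^2=kd(d-3)/(12N)\le1$.

With $y=(u\cdot v)^2$, pair $l$ has mass $(1-y+\gamma y)/k$ and asymmetry
$\omega_l\gamma y/[2(1-y+\gamma y)]$. One event thus contributes at most
$2\gamma^2y^2/(1-y)$ to the sum of divergences. For uniformly distributed $v$, the
variable $y$ follows a $\mathrm{Beta}(\frac12,\frac{d-1}2)$ law, and
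\[
  \E\,\frac{y^2}{1-y}=\frac3{d(d-3)}\,.
\]
The parameter points do not depend on $v$. So for some $v$ the divergences sum to
at most $6\gamma^2N/[d(d-3)]=k/2$. Evaluating $H^2$ at $u=v$ gives
$\Gamma=\gamma/(4k)$. Since $d-3\ge d/4$, the risk is at least
$\gamma/64\ge c_0d\sqrt{K/N}$.
\end{proof}

\section{Discussion}

\begin{table}
\centering
\small
\begin{tabular}{lllll}
\toprule
Weights & Simulations chosen & Process & Necessary $N$ & Sufficient $N$\\
\midrule
no & in advance & worst & $n^2K/\epsilon^4$ & \\
no & adaptively & worst & $n^2\max(K,n)/\epsilon^2$ & \\
\midrule
yes & in advance & every & $\Lambda K/\epsilon^2$ & $\Lambda(K\ell+\log n)/\epsilon^2$\\
yes & adaptively & worst & $nK/\epsilon^2$ & $n(K\ell+\log n)/\epsilon^2$\\
\bottomrule
\end{tabular}
\caption{Number of simulated events for $\E D^2\le\epsilon^2$ with $K$ bins and
$n\ge3$ Wilson coefficients, without (top) and with (bottom) matrix-element
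weights. Universal constants are omitted, and $\ell=\log\log(1/\epsilon)$. The
entries hold for $\epsilon$ below a threshold that may depend on $n$, $K$, and the
process.}
\label{tbl:comparison}
\end{table}

Table~\ref{tbl:comparison} converts our bounds into numbers of events, using that
the optimal risk cannot increase with $N$. Apart from the double logarithm $\ell$,
matrix-element weights improve the worst case by at least a factor of order $n$
when there are many bins, and $n^2/\log n$ when there are few. Against black-box
methods with fixed parameter points they also change $\epsilon^{-4}$ to
$\epsilon^{-2}$. This applies to morphing from independent benchmark samples and
to any network trained on pre-generated pairs $(\theta,x)$.

The quantity that sets the cost is $\Lambda$, which can be computed before any
detector simulation is run. It equals $n+1$ if $A(z)$ has rank one everywhere, and
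it can be much smaller. With operators in production and decay it is $O(n^2)$,
compared with order $n^4$ morphing components. For a general model on a grid with
$m$ points per axis, the grid enters Theorem~\ref{thm:main} only through $\Lambda$
and $\log d=n\log m$. The proof of Theorem~\ref{thm:lower}(a) carries over, since
the top eigenvector of a diagonal matrix can be taken to be a grid point. The
exponential cost anticipated in Ref.~\cite{source} for rapidly varying
distributions is thus unavoidable for a pre-generated sample and an unknown
detector when $\Lambda$ is exponential. For a fixed class $\cG$ it does not arise
otherwise.

The results have limits. Positivity of $W(z)$ is essential, so we do not cover
negative weights at higher orders or cross sections truncated at the interference
term. Parameters of the shower or detector are not covered either. The lower bounds
are worst cases over detectors, and a smooth or well-understood response can be
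cheaper to learn. We bound simulation cost and make no claim that gradient descent
finds the minima in Theorems~\ref{thm:main} and~\ref{thm:matrix}. The constants
are not optimized, and we have made no numerical study.

\section{Conclusions}

EFT measurements need a likelihood that is reliable throughout a large parameter
space. We have shown that a single reweighted sample provides one. If it is drawn
from the envelope of the parton-level densities, then $N$ events serve all
parameter points at once as if each had its own sample of size $N/\Lambda$, up to
an additive logarithm in the complexity. Since $\Lambda\le n+1$, the cost is linear
in the number of operators, although the likelihood contains quadratically many
unknown functions.

The guarantee covers binned templates, neural likelihoods, and neural likelihood
ratios, for any shower and detector simulation. No method using a pre-generated
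sample can improve its dependence on $\Lambda$, and in the worst case no black-box
method can match it. The advantage of matrix-element information reported in
Ref.~\cite{source} is therefore provable, and it grows with the number of
operators.

\end{document}
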